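\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bbT}{\mathbb{T}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[Critical fluctuations on sparse and spatial networks]{The synchronization transition and its critical fluctuations for disordered oscillators on sparse and spatial networks}
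\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Kuramoto model, quenched disorder, expander graphs, long-range interactions, critical fluctuations, finite-size scaling, nonlinear filtering}

\begin{abstract}
We consider $N$ noisy Kuramoto oscillators with quenched frequencies, coupled through a network. The network may be any sufficiently good expander, possibly of bounded degree, or a periodic lattice with interaction $|x-y|^{-\alpha}$ for any $\alpha\in[0,1)$. The dynamics is not reversible. For every symmetric unimodal frequency law, we prove that incoherence is lost at a sharp, network-dependent threshold $K_c$, and that the behavior near $K_c$ is universal. The order parameter is of size $(N(K_c-K))^{-1/2}$ below $K_c$ and $(K-K_c)^{1/2}$ above. In a window of width $N^{-1/2}$ it is of size $N^{-1/4}$, and it follows a Stuart--Landau diffusion on the time scale $\sqrt N$. For weak disorder the same transition holds for the invariant measure. The main tool is a dimension-free mixing estimate for non-reversible oscillators whose interaction matrix has small operator norm.

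\textit{Mathematics Subject Classification: 60K35, 60F05, 82C26, 82C27, 92B25.}
\end{abstract}

\maketitle

\section{Introduction}
This paper concerns the onset of synchronization in a large network of noisy and heterogeneous oscillators. The phases take values in $\bbT:=\bbR/2\pi\mathbb Z$ and solve
\begin{equation}\label{eq:model}
\dd\theta_{i,t}=\omega_i\dd t+K\sum_{j=1}^NJ_{ij}\sin(\theta_{j,t}-\theta_{i,t})\dd t+\sqrt2\dd B_{i,t},\qquad i=1,\dots,N.
\end{equation}
Here $K\ge0$ is the coupling strength, the matrix $J$ describes the network, the frequencies $\omega_i$ are frozen, and the $B_i$ are independent Brownian motions. Synchrony is measured by the order parameter
\[
r_t:=|m(\theta_t)|,\qquad m(\theta):=\frac1N\sum_{j=1}^Ne^{\ii\theta_j}.
\]

\subsection{Synchronization beyond the complete graph}
\subsubsection{The mean-field transition}
Let $J_{ij}=1/N$ and let the $\omega_i$ be sampled from a symmetric unimodal law $\mu$. The incoherent solution of the limiting McKean--Vlasov equation loses stability at
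\begin{equation}\label{eq:Kmu}
K_\mu:=2\Big(\int\frac{\mu(\mathrm d\omega)}{1+\omega^2}\Big)^{-1},
\end{equation}
where a branch with $r\asymp(K-K_\mu)^{1/2}$ appears \cite{Sa,SM}. In a finite population, one expects the transition to be rounded in a window of width $N^{-1/2}$, with non-Gaussian fluctuations inside it.

\subsubsection{Spatial and sparse networks}
We ask whether this picture survives on two kinds of networks. The first is the spatial model of Lu\c con and Stannat \cite{LS}. With $x_i=i/N\in\bbR/\mathbb Z$ and $\alpha\in[0,1)$,
\begin{equation}\label{eq:spatial}
J_{ij}=Z_N^{-1}\operatorname{dist}(x_i,x_j)^{-\alpha}\quad(i\ne j),\qquad J_{ii}=0,
\end{equation}
where $Z_N$ makes the rows sum to one. They proved that, on bounded time intervals, the deviation from the McKean--Vlasov limit is Gaussian of order $N^{-1/2}$ if $\alpha<\frac12$, and deterministic of order $N^{\alpha-1}$ if $\alpha>\frac12$ (their normalization is by $N$, which amounts to rescaling $K$). They also pointed to the open question of the critical exponents and finite-size effects of this model. For $\alpha>\frac12$, their correction is larger than the expected critical window.

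The second is a $d$-regular graph, $J$ being its adjacency matrix divided by $d$. For fixed $d$, the error of the McKean--Vlasov approximation does not vanish as $N\to\infty$. Limits on bounded time intervals are known \cite{LRW,ORS}. The bounded-degree case is raised as an open issue in \cite{DGL}, and its long-time behavior in \cite{Ra}. With unequal frequencies there is no Gibbs measure to compute with.

\subsubsection{Fluctuations around the true threshold}
We treat both cases, for all $\alpha<1$ and all sufficiently good expanders. We construct a threshold $K_c$ and positive amplitudes $A,B$, depending on $(J,\omega)$, such that
\begin{equation}\label{eq:fss}
\bE\,r_t^2\sim\frac A{\sqrt N}\,\Phi\big(B\sqrt N(K-K_c)\big),\qquad
\Phi(a):=\frac{\int_0^\infty x\,e^{ax-x^2/2}\dd x}{\int_0^\infty e^{ax-x^2/2}\dd x},
\end{equation}
as $N\to\infty$ and $K-K_c\to0$ \emph{at any relative speed}, uniformly for $N\le t\le e^{cN}$. The function $\Phi$ depends neither on the network nor on the disorder. Since $\Phi(a)\sim a$ at $+\infty$ and $\Phi(a)\sim1/|a|$ at $-\infty$, \eqref{eq:fss} gives the order-parameter exponent $\frac12$, the susceptibility exponent $1$ and the window $N^{-1/2}$. In particular, once the coupling is measured from $K_c$, the critical behavior of \eqref{eq:spatial} does not change at $\alpha=\frac12$.

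\subsubsection{Existing literature}
Critical dynamical fluctuations go back to Dawson \cite{Da}. The closest result to ours is due to Collet and Dai Pra \cite{CDP}, who obtained a cubic limiting diffusion for the Kuramoto model on the complete graph with two-valued frequencies. Chiba and Medvedev \cite{CM} studied the bifurcation of the noiseless continuum equation on graphons. Coppini \cite{Co} controlled identical oscillators for long times, away from criticality, on graphs of diverging degree. The central limit theorems of \cite{CLP,SY} concern bounded times and, for regular graphs, need degrees much larger than $\sqrt N$. In equilibrium, the critical Ising magnetization is understood on fairly dense graphs \cite{DM} and on sparse random graphs \cite{PS}. Critical fluctuations of a non-reversible reaction--diffusion model are obtained in \cite{CLT}. For numerical work on the Kuramoto model see \cite{CHK,JKO}. We are not aware of an earlier proof of a sharp threshold, or of a critical exponent, for \eqref{eq:model} with unequal frequencies on graphs of bounded degree.

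Our main estimate (Proposition~\ref{prop:mix}) writes the law of a non-reversible dynamics as an average of random product measures. It is inspired by the decompositions of Gibbs measures in \cite{BB,EKZ}, by their filtering interpretation \cite{EM}, and by the representation of pair forces through measurement and feedback in quantum physics \cite{KTM}. Splitting an interaction into a low-rank part and a part of small operator norm is also familiar in equilibrium \cite{KLR}. The use of a Volterra equation for the order parameter comes from \cite{SMM}, and the use of correctors from \cite{PSV,Da}.

\subsubsection{Comments and perspective}
The degree must be large, and we do not compute how large. Erd\H os--R\'enyi graphs of bounded mean degree and the case $\alpha\ge1$ are not covered. For a general law $\mu$ we describe the system started from incoherence, for all couplings up to a fixed distance above $K_c$. The invariant measure and larger couplings are treated only for weak disorder.

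\subsubsection{Outline of the paper}
Section~\ref{sec:main} states the assumptions and results. Section~\ref{sec:tight} reduces the dynamics to one complex variable and proves tightness. Section~\ref{sec:conv} identifies the limits. The technical propositions are proved in Section~\ref{sec:proofs}.

\section{Main results}\label{sec:main}
For $v\in\bbC^N$ we write $\langle v\rangle=N^{-1}\sum_jv_j$ and $\|v\|_s=\langle|v|^s\rangle^{1/s}$, $1\le s\le\infty$. The same symbol denotes the associated operator norm. Products and functions of vectors are taken coordinatewise, $\one=(1,\dots,1)$ and $\Pi v=\langle v\rangle\one$. Gradients are measured in the usual Euclidean norm $|\cdot|$. The symbols $\bP,\bE$ refer to the noise and the initial condition, with $(J,\omega)$ fixed.

\subsection{Assumptions}
Fix $q\in(1,2]$, $M\ge2$ and a symmetric unimodal law $\mu$, that is, a mixture of uniform laws on intervals $[-y,y]$, $y\ge0$. No moment is assumed. Let $\hat\mu$ be its characteristic function.

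\begin{definition}
The pair $(J,\omega)$ is $(\lambda,\ell)$-admissible if $J=J_0+R$ with real matrices such that, $E\subset\bbC^N$ being the range of $J_0$:
\begin{itemize}
\item[(H1)] $J_0$ is symmetric, $J_0\one=\one$, and its eigenvalues on $\one^\perp$ are at most $1-1/M$. Each row of $NJ_0$ has $\|\cdot\|_q$-norm at most $M$, and $\|v\|_\infty\le\ell\|v\|_2$ for $v\in E$.
\item[(H2)] $\|R\|_1\le M$, $\|R\|_\infty\le M$ and $\|R\|_2\le\lambda$.
\item[(H3)] $\displaystyle\int_0^\infty e^{-t/2}\sup_{v\in E,\ \|v\|_\infty\le1}\big\|J_0\big((e^{\ii\omega t}-\hat\mu(t))v\big)\big\|_\infty\dd t\le\lambda$.
\end{itemize}
\end{definition}
If $(u_a)$ is a real orthonormal basis of $E$, (H1) gives $\sum_au_a(j)^2\le\ell^2$ for every $j$. Hence $\dim E\le\ell^2$ and the entries of $NJ_0$ are bounded by $M\ell^2$.

A constant is called \emph{structural} if it depends only on $(\mu,q,M)$. We write $o_\lambda(1)$ for a quantity bounded by a structural function of $\lambda$ that tends to $0$ with $\lambda$. Other constants $c,C$ may also depend on $\ell$, but never on $N,J,\omega,K$.

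\subsubsection{Expanders}
If $J$ is doubly stochastic, not necessarily symmetric, take $J_0=\Pi$, $q=M=2$ and $\ell=1$. Then (H1) and (H2) hold as soon as $\|J-\Pi\|_2\le\lambda$. For a uniform random $d$-regular graph, $\|J-\Pi\|_2\le3/\sqrt d$ with probability tending to one \cite{Fr}.

\subsubsection{Spatial interactions}
For \eqref{eq:spatial}, take $J_0=JF_n$, where $F_n$ is the discrete convolution with the Fej\'er kernel of degree $n$, and $\ell=\sqrt{2n+1}$. If $q\alpha<1$, the rows of $NJ$, hence those of $NJ_0$, are bounded in $\|\cdot\|_q$. For large $N$ the entries of $NJ_0$ are bounded below by a constant depending only on $\alpha$, which gives the spectral gap in (H1). Thus $q$ and $M$ do not depend on $n$. Finally $\|R\|_2\le\|R\|_\infty=\|R\|_1$. As $N\to\infty$, this last norm converges to the $L^1$ distance between the normalized kernel and its $n$-th Fej\'er mean, which is small for large $n$. So for every $\alpha<1$ and \emph{every} $\lambda>0$, (H1) and (H2) hold for some $\ell$ and all large $N$.

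\subsubsection{Random frequencies}
Let the $\omega_i$ be i.i.d.\ with law $\mu$. Expanding in the basis $(u_a)$ shows that the left side of (H3) has fourth moment $O(N^{-2})$. So (H3) holds almost surely for large $N$.

\subsection{Decomposition of the dynamics}
Put $b(\theta)=(\cos\theta,\sin\theta)$, so that $\sin(\theta_j-\theta_i)=b'(\theta_i)\cdot b(\theta_j)$. For a real matrix $Q$ with zero diagonal and $v\in\bbC^N$, define
\begin{gather*}
L^Q:=\sum_i(\partial_i^2+\omega_i\partial_i)+\sum_{i\ne j}Q_{ij}\,b'(\theta_i)\cdot b(\theta_j)\,\partial_i,\\
D_v:=\frac K{2\ii}\sum_jv_je^{-\ii\theta_j}\partial_j,\qquad\bar D_v:=-\frac K{2\ii}\sum_j\bar v_je^{\ii\theta_j}\partial_j.
\end{gather*}
Let $Q$ be the off-diagonal part of $KR$, and let $h(\theta):=J_0e^{\ii\theta}\in E$, so that $m=\langle h\rangle$. The generator of \eqref{eq:model} is
\begin{equation}\label{eq:gen}
\cL F(\theta)=L^QF(\theta)+\big((D_v+\bar D_v)F\big)(\theta)\Big|_{v=h(\theta)}.
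\end{equation}
We call $L^Q$ the \emph{open-loop} dynamics. Its particles are not independent, even as $N\to\infty$, but we shall see that it mixes at a rate independent of $N$. The transition is produced by the finite-dimensional feedback $h$, and $K_c$ is defined through the linear response of $L^Q$.

\subsection{The phase transition}
\begin{theorem}\label{th:main}
There is a structural $\lambda_0>0$ such that, for every $\ell$, there exist $\eps_0,c,C,N_0>0$ and a function $\varpi$ with $\varpi(0+)=0$ having the following property. Let $N\ge N_0$, $\lambda\le\lambda_0$, and let $(J,\omega)$ be $(\lambda,\ell)$-admissible. There exist $K_c=K_\mu+o_\lambda(1)$ and $A,B\in[c,C]$ such that, for independent uniform initial phases and all $t\in[N,e^{cN}]$:
\begin{itemize}
\item[(i)] if $0\le K<K_c$, then $\bE\,r_t^2\le\dfrac C{N(K_c-K)}$;
\item[(ii)] if $|K-K_c|\le\eps_0$, then
\[
\left|\frac{\sqrt N\,\bE\,r_t^2}{A\,\Phi\big(B\sqrt N(K-K_c)\big)}-1\right|\le\varpi\Big(|K-K_c|+\frac1N\Big)\le\frac12.
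\]
\end{itemize}
\end{theorem}
Statements (i) and (ii) determine $K_c$ up to an error that vanishes as $N\to\infty$. For \eqref{eq:spatial} with i.i.d.\ frequencies, $\lambda$ is arbitrarily small, so $K_c\to K_\mu$. On random regular graphs the threshold also has a deterministic limit.

\begin{corollary}\label{cor:reg}
Let $d\ge d_0(\mu)$. Consider a uniform random $d$-regular graph with i.i.d.\ frequencies of law $\mu$. Then $K_c$ converges in probability to a constant $K_c(d,\mu)$. For fixed $K$, with probability tending to one and for all $t\in[N,e^{cN}]$,
\[
\bE\,r_t^2=O(1/N)\ \text{ if }K<K_c(d,\mu),\qquad
\bE\,r_t^2\asymp K-K_c(d,\mu)\ \text{ if }0<K-K_c(d,\mu)<\eps_0.
\]
\end{corollary}

\subsection{Fluctuation results}
Let $W$ be a standard planar Brownian motion, viewed in $\bbC$.

\begin{theorem}\label{th:fluct}
In Theorem~\ref{th:main} there is also $\Theta=\Theta(J,\omega)\in[c,C]$ such that the following holds. Consider any sequence of such systems with $N\to\infty$ and $K-K_c\to0$, and any times $t_N\in[N,e^{cN}]$. Put $a_N=B\sqrt N(K-K_c)$. Then
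\[
\Big(\frac{\sqrt N}{A\varrho_N}\Big)^{1/2}\,r_{t_N+s\Theta\sqrt N/\Lambda_N},\qquad s\in\bbR,
\]
converges in finite-dimensional distributions to $|Z_s|$ in each of the following cases.
\begin{itemize}
\item[(a)] $a_N\to a\in\bbR$, $\Lambda_N=\varrho_N=1$, and $Z$ is the stationary solution of
\[
\dd Z_s=(a-|Z_s|^2)Z_s\dd s+\dd W_s.
\]
\item[(b)] $a_N\to-\infty$, $\Lambda_N=1/\varrho_N=|a_N|$, and $Z$ is the stationary solution of $\dd Z_s=-Z_s\dd s+\dd W_s$.
\item[(c)] $a_N\to+\infty$, $\Lambda_N=\varrho_N=a_N$, and $|Z|\equiv1$.
\end{itemize}
\end{theorem}

\subsection{The invariant measure for weak disorder}
The process \eqref{eq:model} is an elliptic diffusion on a compact manifold, so it has a unique invariant measure.

\begin{theorem}\label{th:stat}
For every $\bar K>2$ there exist $\lambda,\eps_0,c,N_0>0$ with the following property. Let $N\ge N_0$, let $J$ be doubly stochastic, and assume $\|J-\Pi\|_2\le\lambda$ and $\|\omega\|_2\le\lambda$. Then Theorems~\ref{th:main} and~\ref{th:fluct}, with $\mu=\delta_0$, hold for the stationary process. Moreover, this process satisfies $\bE\,r_t^2\ge c$ for all $K\in[K_c+\eps_0,\bar K]$.
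\end{theorem}

\section{Tightness results}\label{sec:tight}
Fix an even integer $p\ge8q/(q-1)$, so that $p\ge16$. In this section $K\le K_\mu+1$.

\subsection{Norms on observables}
For a smooth $F:\bbT^N\to\bbC$ and distributions $\pi=(\pi_1,\dots,\pi_N)$ on $\bbT$, let
\[
\widehat F(\pi):=(\pi_1\otimes\dots\otimes\pi_N)(F).
\]
This is a polynomial in $\pi$. A \emph{direction} is a family $\eta=(\eta_j)_{j\le N}$ of distributions on $\bbT$, each of total mass zero.

For $0\le n<p$, let $\|F\|_{(n)}$ be the smallest constant such that
\begin{equation}\label{eq:norm}
\big|\mathrm d^k\widehat F(\pi)[\eta^1,\dots,\eta^k]\big|\le\|F\|_{(n)}\prod_{l=1}^k\Big\|\big(\|\eta^l_j\|_{H^{-n-1}}\big)_{j}\Big\|_{p/n_l}.
\end{equation}
The bound is required for all $\pi\in\cP(\bbT)^N$, all $k\ge0$, all directions, and all integers $n_l\ge1$ with $\sum_ln_l\le n$. We call $n_l$ the \emph{weight} of $\eta^l$. These norms increase with $n$, and $\|F\|_{(0)}=\sup|F|$. The functions $\widehat h_j$ are linear, so H\"older's inequality and (H1) give
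\begin{equation}\label{eq:hnorm}
\|h_j\|_{(8)}\le C\ \text{ with $C$ structural},\qquad\|h_j\|_{(p-1)}\le C.
\end{equation}
Set $\|Q\|_*=\max_{1\le n<p}\|Q\|_{p/n}$. If $\|Q\|_1,\|Q\|_\infty\le M'$, the Riesz--Thorin theorem gives
\begin{equation}\label{eq:RT}
\|Q\|_*\le C(M')\,\|Q\|_2^{2/p}.
\end{equation}

\begin{lemma}\label{lem:op}
With constants depending only on $p$ and $K_\mu$, and whenever the indices are less than $p$,
\begin{gather}
\|D_vF\|_{(n)}+\|\bar D_vF\|_{(n)}\le C\|v\|_\infty\|F\|_{(n+1)},\label{eq:D}\\
\|(L^Q-L^{Q'})F\|_{(n)}\le C\|Q-Q'\|_*\|F\|_{(n+2)},\label{eq:DL}\\
\sqrt N|\nabla F|\le C\|F\|_{(p/2)},\qquad
\sqrt N\big|\nabla(N\nabla F\cdot\nabla F')\big|\le C\|F\|_{(p-1)}\|F'\|_{(p-1)}.\label{eq:grad}
\end{gather}
\end{lemma}
The proof is given in Section~\ref{sec:pf-op}.

\subsection{Mixing under a spectral condition}
Let $P_t=e^{tL^Q}$, let $\rho$ be its invariant probability, and write $F^\circ=F-\rho(F)$.

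\begin{proposition}\label{prop:mix}
For every $M'$ there exist $\gamma_0,c_0\in(0,1)$ and $C$, depending only on $(M',p)$, such that the following holds. If $\|Q\|_1,\|Q\|_\infty\le M'$ and $\|Q\|_2\le\gamma_0$, then for all $N$, $\omega\in\bbR^N$, $t\ge0$ and $1\le n<p$,
\[
\|P_tF^\circ\|_{(n)}\le Ce^{-c_0t}\|F\|_{(n)}.
\]
\end{proposition}
The proof is given in Section~\ref{sec:pf-mix}. The bound $M'$ need not be small, so this is not a Dobrushin-type condition. Neither symmetry of $Q$ nor a bound on $\omega$ is required.

From now on $Q$ is the matrix in \eqref{eq:gen}. Since $\|Q\|_2\le2K\lambda$, the proposition applies with structural constants when $\lambda_0$ is small. For $\Re\zeta\ge-c_0/2$, the resolvent
\[
G_\zeta F:=\int_0^\infty e^{-\zeta t}P_tF^\circ\dd t,\qquad(\zeta-L^Q)G_\zeta F=F^\circ,
\]
is then bounded for each $\|\cdot\|_{(n)}$, $n\ge1$. It preserves smoothness by ellipticity.

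We say that $F$ has \emph{charge} $k$ if $F(\theta+\phi\one)=e^{\ii k\phi}F(\theta)$ for all $\phi$. The operators $P_t$ and $G_\zeta$ preserve the charge, $D_v$ lowers it by one and $\bar D_v$ raises it by one. Since $\rho$ is rotation invariant, $\rho(F)=0$ when the charge is not zero.

\subsection{The critical mode}
Equip $E$ with $\|\cdot\|_\infty$. The response kernel and its Laplace transform are the operators on $E$ given by
\[
\mathsf k(t)v:=\rho(D_vP_th),\qquad\chi(\zeta)v:=\rho(D_vG_\zeta h).
\]

\begin{proposition}\label{prop:mode}
There are structural constants $\lambda_0,\eps_1,c,C>0$ and $c_1,c_2\in(0,c_0/2)$ such that the following holds for $\lambda\le\lambda_0$.
\begin{itemize}
\item[(a)] If $K<K_\mu-\eps_1$, then $\|(I-\chi(\zeta))^{-1}\|\le C$ for $\Re\zeta\ge-c_2$.
\item[(b)] If $|K-K_\mu|\le\eps_1$, then $(I-\chi)^{-1}$ has exactly one singularity $z=z(K)$ in $\{\Re\zeta\ge-c_1\}$. One has $|z|\le c_1/32$, and the inverse is bounded by $C$ on the part of this half-plane where $|\zeta|\ge c_1/2$. The singularity is a simple pole with residue $v\,\psi(\cdot)$, where $v\in E$ and $\psi\in E^*$ have norm at most $C$ and
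\[
\chi(z)v=v,\quad\psi\circ\chi(z)=\psi,\quad\langle v\rangle=1,\quad\psi(\chi'(z)v)=-1,\quad|\psi(v)|\ge c.
\]
\item[(c)] On this interval, $z,z',v,\psi$ are $C$-Lipschitz in $K$, and $\Re z'\ge c$. The function $\Re z$ vanishes at a unique point $K_c=K_\mu+o_\lambda(1)$.
\item[(d)] Define
\begin{gather*}
U:=G_z\psi(h),\qquad U_0:=G_0D_vU,\qquad U_2:=G_{z-\bar z}\bar D_vU,\\
g:=-\rho\big(\bar D_vG_{\bar z}D_vU_0+D_vG_z\bar D_vU_0+D_vG_zD_vU_2\big).
\end{gather*}
Then $g$ is $C$-Lipschitz in $K$, $|g|\le C$ and $\Re g\ge c$.
\end{itemize}
\end{proposition}
The proof is given in Section~\ref{sec:pf-mode}. Part (c) is the definition of $K_c$. We write $z=z_1+\ii\Omega$ and $g_1=\Re g$.

\subsection{Semimartingale representation of the slow variable}
Put $\kappa=c_2/2$ in case (a) and $\kappa=c_1/2$ in case (b). Along \eqref{eq:model}, write $F_t=F(\theta_t)$ and
\[
x_t:=\|h_t\|_\infty\ge r_t,\qquad w_t^2:=e^{-\kappa t}+\int_0^te^{-\kappa(t-s)}x_s^2\dd s.
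\]
Both processes are bounded, and $w_s^2\le e^{\kappa(t-s)}w_t^2$ for $s\le t$. It\^o's formula for $P_{t-s}F(\theta_s)$ gives
\begin{equation}\label{eq:duh}
F_t^\circ=P_tF^\circ(\theta_0)+\xi_t(F)+\int_0^t\big((D_{h_s}+\bar D_{h_s})P_{t-s}F\big)(\theta_s)\dd s,
\end{equation}
where $\xi_t(F)=\sqrt2\int_0^t\nabla P_{t-s}F(\theta_s)\cdot\mathrm dB_s$.

We call \emph{noise} any nonnegative progressively measurable process $\cN$ such that $\|\cN_t\|_{L^k(\bP)}\le C\sqrt{k/N}$ for all $t\ge0$ and $k\ge1$. Thus
\begin{equation}\label{eq:tail}
\bP(\cN_t>u)\le Ce^{-cNu^2}.
\end{equation}
By Minkowski's inequality, sums of noises and their weighted $L^1$ or $L^2$ averages over the past are noises. The symbol $\cN$ may change from line to line, and we always take $\cN\ge N^{-1/2}$. We put
\[
e_t:=w_t^2+\cN_t.
\]
When estimating a bounded quantity we may replace $\cN$ by $\cN\wedge1$, and so treat $e_t$ as bounded.

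\begin{proposition}\label{prop:nf}
In case (b), let $V:=U+UU_0+\bar UU_2$. Then $|V|+\sqrt N|\nabla V|\le C$. For any initial law and all $t\ge0$,
\begin{gather}
h_t=vV_t+O(e_t),\qquad V_t=O(w_t+\cN_t),\label{eq:slave}\\
(\cL V)_t=zV_t-g|V_t|^2V_t+O(|V_t|^4+e_t^2),\label{eq:nf}\\
\sqrt N|\nabla V-\nabla U|_t+|(D_vV)_t-\psi(v)|=O(|V_t|+e_t).\label{eq:gradV}
\end{gather}
In case (a), $h_t=O(e_t)$, and we set $V=0$.
\end{proposition}
The proof is given in Section~\ref{sec:pf-nf}.

\subsection{Confinement and moment estimates}
Let $\delta>0$ be a small constant, depending only on $(\mu,q,M,\ell)$, to be fixed in the next proof. Choose $\eps_0$ so that $K_c+\eps_0\le K_\mu+\eps_1$ and $z_1\le\delta^3$ for $K\le K_c+\eps_0$. We use only one property of the initial law: for some time $t_0$ independent of $N$,
\begin{equation}\label{eq:init}
\bP(w_{t_0}>\delta^2)\le Ce^{-cN}.
\end{equation}

This holds for independent uniform phases. Indeed, $\bE h_t=0$ by rotation invariance. The drift of \eqref{eq:model} is Lipschitz in Euclidean norm, uniformly in $N$. So for $t\le t_0$, each coordinate of $h_t$ in the basis $(u_a)$ is a $C(t_0)N^{-1/2}$-Lipschitz function of $(\theta_0,B)$, with the Cameron--Martin norm on $B$. The uniform law is a Lipschitz image of a Gaussian law. By Gaussian concentration, $x$ is a noise on $[0,t_0]$, and it suffices to take $e^{-\kappa t_0}\le\delta^4/2$.

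Define $S=|V|^2$,
\[
\tau:=\inf\{t\ge t_0:|V_t|\ge\delta\text{ or }w_t\ge\delta^{7/8}\},\qquad
s_*:=\begin{cases}z_1&\text{if }z_1\ge N^{-1/2},\\N^{-1/2}&\text{if }|z_1|\le N^{-1/2},\\(N|z_1|)^{-1}&\text{if }z_1\le-N^{-1/2},\end{cases}
\]
with $s_*=1/N$ in case (a).

\begin{proposition}\label{prop:mom}
Assume \eqref{eq:init} and $K\le K_c+\eps_0$, and let $N$ be large. Then $\bP(\tau\le2e^{cN})\le Ce^{-cN}$, and
\begin{equation}\label{eq:e}
e_t\le C(S_t+\cN_t)\qquad\text{for }N/4\le t<\tau.
\end{equation}
For $N/2\le t\le2e^{cN}$,
\begin{equation}\label{eq:mom}
\bE\big(S_t^4+x_t^8\big)\le Cs_*^4.
\end{equation}
If moreover $z_1\ge N^{-1/2}$, then for the same times and some $s_0=C/(Nz_1)$,
\begin{equation}\label{eq:esc}
\bE\big[(S_t+s_0)^{-1}\big]\le C/z_1.
\end{equation}
\end{proposition}

\begin{proof}
We treat case (b). In case (a) the same argument applies with every estimate on $V$ omitted.

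\emph{Step 1: confinement.} By \eqref{eq:slave}, on $[t_0,\tau)$ and for $\delta$ small,
\begin{equation}\label{eq:w}
(w^2)'=-\kappa w^2+x^2\le-\tfrac34\kappa w^2+C(S+\cN^2).
\end{equation}
By \eqref{eq:nf},
\begin{equation}\label{eq:S}
\cL S=2z_1S-2g_1S^2+2|\nabla V|^2+O\big(S^{5/2}+S^{1/2}e^2\big),\qquad|\nabla S|^2\le CS/N.
\end{equation}
Consider the event on which $w_{t_0},\cN_{t_0}\le\delta^2$ and, on every interval $[t_0+k,t_0+k+1]$ with $0\le k\le2e^{cN}$, both $\int\cN^2$ and the oscillation of the martingale part of $S$ are at most $\delta^6$. By \eqref{eq:tail}, \eqref{eq:init} and the exponential martingale inequality, its probability is at least $1-Ce^{-cN}$ for $c$ small.

On this event $|V_{t_0}|<\delta/2$. Up to time $\tau\wedge2e^{cN}$, \eqref{eq:w} gives $w^2\le C\delta^2<\delta^{7/4}$. When $\delta/2\le|V|\le\delta$, \eqref{eq:S} gives $\cL S\le-g_1\delta^4/16+C\cN^2$. An upcrossing of $[\delta^2/4,\delta^2]$ by $S$ in a time $u$ would therefore force
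\[
\tfrac34\delta^2\le-g_1\delta^4u/16+C(u+2)\delta^6.
\]
This is impossible for $\delta$ small, so $\tau>2e^{cN}$.

\emph{Step 2: proof of \eqref{eq:e}.} For $t_0\le t<\tau$, put $\|f\|_{[t]}^2=\int_{t_0}^te^{-\kappa(t-s)/2}|f_s|^2\dd s$. The drift $\beta$ of $e^{-\ii\Omega s}V_s$ satisfies
\[
|\beta|\le(|z_1|+C\delta^2)|V|+C\delta w+C\cN,
\]
and the bracket of its martingale part grows at rate at most $C/N$. Young's inequality gives $\|\int_\cdot^t\beta\|_{[t]}\le\frac4\kappa\|\beta\|_{[t]}$. Since $|z_1|\le\kappa/16$, comparing times $s$ and $t$ yields
\[
\|V\|_{[t]}\le C\big(|V_t|+\delta\|w\|_{[t]}+\cN_t\big).
\]
Integrating \eqref{eq:w} gives
\[
w_t^2+\tfrac\kappa4\|w\|_{[t]}^2\le e^{-\kappa(t-t_0)/2}+C\|V\|_{[t]}^2+C\cN_t^2.
\]
For $\delta$ small and $t\ge N/4$, these two bounds imply $w_t^2\le C(S_t+\cN_t^2)$, hence \eqref{eq:e}. From now on the error in \eqref{eq:S} is $O(S^{5/2}+S^{1/2}\cN^2)$.

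\emph{Step 3: moments.} On $[N/4,\tau)$ we have $\cL S\le2z_1S-g_1S^2+C\cN^2$. Let $y(t)=\bE[S_t^4;t<\tau]^{1/4}$. Killing at $\tau$ can only decrease $y$. It\^o's formula, with H\"older's and Jensen's inequalities, gives in the sense of distributions
\[
y'\le2z_1y-g_1y^2+C/N.
\]
If $y\ge C's_*$ with $C'$ large, the right side is at most $-cN^{-1/2}y$. So $y\le C's_*$ after a further time $O(\sqrt N\log N)$. Now \eqref{eq:mom} follows from \eqref{eq:slave}, \eqref{eq:e}, Step~1 and $s_*\ge c/N$.

\emph{Step 4: escape from incoherence.} Let $z_1\ge N^{-1/2}$, $s_0=C_1/(Nz_1)$ and $f=(S+s_0)^{-1}$. Then $\cL f=-f^2(\cL S-2f|\nabla S|^2)$. Suppose that $N/4\le t<\tau$ and $\cN_t\le N^{-2/5}$. Since $|D_vV|\le C\sqrt N|\nabla V|$, \eqref{eq:gradV} gives $|\nabla V|^2\ge c/N$ for $\delta$ small. Also $S^{1/2}\cN^2\le N^{-1/20}(z_1S+1/N)$. Choose $C_1$ large and $\eta>0$ small. If $S\le\eta z_1$, then
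\[
\cL S-2f|\nabla S|^2\ge z_1S+c/N\ge c'z_1(S+s_0).
\]
If $S>\eta z_1$, both $\cL f$ and $z_1f$ are bounded above by a constant. In all cases $\cL f\le-c'z_1f+C$.

The event $\{\cN_t>N^{-2/5}\}$ has probability at most $Ce^{-cN^{1/5}}$, while $f$ and $\cL f$ are bounded by a power of $N$. Hence $y_1(t)=\bE[f_t;t<\tau]$ satisfies $y_1'\le-c'z_1y_1+C$ for $t\ge N/4$. With Step~1, this proves \eqref{eq:esc}.
\end{proof}

\section{Convergence of the order parameter}\label{sec:conv}
\subsection{Identification of the martingale part}
\begin{lemma}\label{lem:avg}
Let $\Gamma$ be smooth with $|\Gamma|+\sqrt N|\nabla\Gamma|\le C$. For each $\epsilon\in(0,1)$ there is $\Gamma^\epsilon$ with $|\Gamma-\Gamma^\epsilon|\le C\sqrt\epsilon$ and $\|\Gamma^\epsilon\|_{(1)}\le C_\epsilon$. For every deterministic $f$ with $|f|\le1$,
\[
\bE\Big|\frac1T\int_t^{t+T}f(s)\,\Gamma^\circ_s\dd s\Big|^2\le C\epsilon+C_\epsilon\Big(\frac1T+\sup_{t\le s\le t+T}\bE x_s\Big).
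\]
\end{lemma}
\begin{proof}
Let $\Gamma^\epsilon$ be the convolution of $\Gamma$, in every variable, with the heat kernel $\mathsf p_\epsilon$ of $\bbT$. The first bound follows from the Lipschitz estimate. Given a direction $\eta$, let $H_j$ be the mean-zero periodic primitive of $\mathsf p_\epsilon*\eta_j$. Integration by parts gives
\[
\mathrm d\widehat{\Gamma^\epsilon}(\pi)[\eta]=-\int\sum_j\partial_j\Gamma(\theta)\,\frac{H_j(\theta_j)}{(\mathsf p_\epsilon*\pi_j)(\theta_j)}\ \prod_i(\mathsf p_\epsilon*\pi_i)(\mathrm d\theta_i).
\]
As $\mathsf p_\epsilon$ is bounded below, the quotient is at most $C_\epsilon\|\eta_j\|_{H^{-2}}$. The Cauchy--Schwarz inequality gives $\|\Gamma^\epsilon\|_{(1)}\le C_\epsilon$.

Now use \eqref{eq:duh} from time $s$, with Proposition~\ref{prop:mix} and \eqref{eq:D}. For $s'\ge s$,
\[
\big|\bE[(\Gamma^\epsilon)^\circ_{s'}\mid\theta_s]\big|\le C_\epsilon\Big(e^{-c_0(s'-s)}+\int_s^{s'}e^{-c_0(s'-u)}\bE[x_u\mid\theta_s]\dd u\Big).
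\]
Expanding the square concludes the proof.
\end{proof}

By \eqref{eq:hnorm} and \eqref{eq:grad}, the lemma applies to $\Gamma=N|\nabla U|^2$ and to $\Gamma'=N\nabla U\cdot\nabla U$. The second has charge $2$, so $\rho(\Gamma')=0$. Put
\[
\sigma^2:=\rho(\Gamma).
\]
Since $\rho(D_vU)=\psi(v)$ and $|D_vU|\le C\sqrt\Gamma$, we have $c\le\sigma\le C$.

Moreover, $\sigma$ has a modulus of continuity in $K$ that is uniform in $(N,J,\omega)$. Indeed, $U$ is Lipschitz in $K$ for $\|\cdot\|_{(p/2)}$ by \eqref{eq:res} below, so $\Gamma$ is Lipschitz in $K$ for the supremum norm. Next, $|\rho(\Gamma)-P_T\Gamma|\le C\sqrt\epsilon+C_\epsilon e^{-c_0T}$. Finally, a synchronous coupling shows that $P_T\Gamma$ is $Ce^{CT}$-Lipschitz in $K$.

\subsection{Identification of the limit}
\begin{proof}[Proof of Theorem~\ref{th:fluct}]
Evaluating all coefficients at $K_c$, define
\[
A:=\frac\sigma{\sqrt{g_1}},\qquad\Theta:=\frac1{\sigma\sqrt{g_1}},\qquad B:=\Theta\,z_1'(K_c).
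\]
Put $T_N=\Theta\sqrt N/\Lambda_N$ and $\alpha_N^2=A\varrho_N/\sqrt N$. In all three cases $\alpha_N^2\asymp s_*\to0$, $N\alpha_N^2\to\infty$ and $T_N\to\infty$. By continuity of the coefficients, at the actual value of $K$ we have
\begin{equation}\label{eq:scales}
z_1T_N=\frac{a_N}{\Lambda_N}+o(1),\qquad g_1\alpha_N^2T_N=\frac{\varrho_N}{\Lambda_N}+o(1),\qquad\frac{\sigma^2T_N}{N\alpha_N^2}=\frac1{\Lambda_N\varrho_N}+o(1).
\end{equation}
These three quantities are bounded.

Set $Z^N_s=\alpha_N^{-1}e^{-\ii\Omega t}V_t$ with $t=t_N+sT_N$. By \eqref{eq:nf} and \eqref{eq:e}, before time $\tau$,
\[
\dd Z^N_s=\big(z_1T_N-g\alpha_N^2T_N|Z_s^N|^2\big)Z^N_s\dd s+\mathsf E^N_s\dd s+\dd M^N_s.
\]
By \eqref{eq:mom}, the error $\mathsf E^N_s$ has $L^2$ norm at most $CT_N(\alpha_N^4+N^{-1})/\alpha_N\le C\alpha_N$. The drift is bounded in $L^2$, and the brackets of the martingale $M^N$ have bounded derivatives. Hence $(Z^N)$ is tight in $C(\bbR,\bbC)$.

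By \eqref{eq:gradV}, up to errors tending to zero in $L^1$, the derivatives of $\langle M^N,\bar M^N\rangle$ and $\langle M^N,M^N\rangle$ are $2T_N/(N\alpha_N^2)$ times $\Gamma_t$ and $e^{-2\ii\Omega t}\Gamma'_t$ respectively. We apply Lemma~\ref{lem:avg} and the martingale central limit theorem. They show that $M^N$ converges to $W$ in cases (a) and (b), and to $0$ in case (c).

Pass to a subsequence along which $\Im g/g_1\to\beta$. By \eqref{eq:scales}, any limit $Z$ solves, on the whole real line,
\begin{align*}
\text{(a)}\quad&\dd Z=(a-(1+\ii\beta)|Z|^2)Z\dd s+\dd W,\\
\text{(b)}\quad&\dd Z=-Z\dd s+\dd W,\\
\text{(c)}\quad&\dd Z=(1-(1+\ii\beta)|Z|^2)Z\dd s,
\end{align*}
and $\sup_s\bE|Z_s|^2<\infty$. In (a) and (c), multiplying $Z_s$ by $\exp(\ii\beta\int_{s'}^s|Z|^2)$ removes $\beta$ on any half-line $[s',\infty)$, at the price of rotating $W$.

In cases (a) and (b) we then have nondegenerate diffusions with confining drift. They converge to equilibrium uniformly over compact sets of initial points. Letting $s'\to-\infty$ identifies the law of $|Z|$. In case (c), \eqref{eq:esc} and $s_0/z_1\to0$ give $\sup_s\bE|Z_s|^{-2}<\infty$. Since $|Z|^2$ solves the logistic equation, letting $s'\to-\infty$ gives $|Z|\equiv1$.

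Finally $r_t=|V_t|+O(e_t)$ by \eqref{eq:slave} and $\langle v\rangle=1$. By \eqref{eq:e}, $e_t/\alpha_N\to0$ in probability.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Part (i) follows from \eqref{eq:mom} and Proposition~\ref{prop:mode}(c).

For (ii), consider any sequence with $N\to\infty$ and $K-K_c\to0$. A subsequence falls in one of the three cases of Theorem~\ref{th:fluct}. By \eqref{eq:mom}, $\bE r_{t_N}^2/\alpha_N^2\to\bE|Z_0|^2$ along it. In case (a), $Z_0$ has density proportional to $\exp(a|Z|^2-|Z|^4/2)$, so $\bE|Z_0|^2=\Phi(a)$. In the other two cases $\bE|Z_0|^2=1$ and $\Phi(a_N)\sim\varrho_N$. The relative error in (ii) thus tends to zero along every such sequence, which gives $\varpi$. It remains to decrease $\eps_0$ and increase $N_0$ so that $\varpi\le\frac12$.
\end{proof}
Both proofs apply to any family of initial laws that satisfies \eqref{eq:init} uniformly.

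\subsection{Convergence of the threshold on regular graphs}
\begin{proof}[Proof of Corollary~\ref{cor:reg}]
Here $E=\bbC\one$ and $\mathsf k(t)=\rho(D_\one P_tm)$. It suffices to show that, for fixed $K$ and $t$, $\mathsf k(t)$ converges in probability to a constant. Indeed, $\chi$ then converges locally uniformly, so does its simple root $z(K)$ for each $K$, and so does $K_c$ because $z_1'\ge c$.

Run the open-loop dynamics from independent uniform phases up to time $s$. Apply the flow of the real vector field $D_\one+\bar D_\one$ for a time $\epsilon$; this flow acts coordinatewise. Then run the open-loop dynamics for a further time $t$. Let $\mathsf m_N(\epsilon)$ be the final expectation of $m$. By Proposition~\ref{prop:mix}, \eqref{eq:D} and the charge rule,
\[
\mathsf m_N(0)=0,\qquad|\mathsf m_N'(0)-\mathsf k(t)|\le Ce^{-c_0s},\qquad|\mathsf m_N''|\le C.
\]
So it suffices to prove that $\mathsf m_N(\epsilon)$ converges to a constant for fixed $s,t,\epsilon$.

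The open-loop interaction is $K\Im\big(e^{-\ii\theta_j}((Je^{\ii\theta})_j-m(\theta))\big)$. It is bounded and Lipschitz for $\|\cdot\|_2$, so Picard iteration converges uniformly in $N$. All but $o(N)$ balls of a fixed radius are trees. We argue by induction on the iterate. Suppose that, up to $o(1)$ in $\|\cdot\|_2$, its $j$-th coordinate is a fixed function of the i.i.d.\ data $(\omega,\theta_0,B)$ in a ball of fixed radius around $j$. By the law of large numbers, its average $m$ converges in probability to a deterministic function of time. The next iterate therefore has the same property. This proves the convergence.
\end{proof}

\subsection{The stationary process}
\begin{proof}[Proof of Theorem~\ref{th:stat}]
The pair $(J,\omega)$ is $(4\lambda,1)$-admissible for $\mu=\delta_0$, and $K_\mu=2$. Let $\mathsf S_t$ be the flow on $\cP(\bbT)$ of
\[
\partial_t\nu=\nu''-K\big(\Im(m(\nu)e^{-\ii\theta})\,\nu\big)',\qquad m(\nu)=\int e^{\ii\theta}\dd\nu,
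\]
and let $\cF_K(\nu)=\int\nu\log(2\pi\nu)-\frac K2|m(\nu)|^2$. We use the following known facts; see \cite{BGP} and \cite[Sections~2 and~4]{GPP}. For $t>0$, $\mathsf S_t\nu$ is a smooth positive density, depending continuously on $(\nu,K)$. The function $\cF_K$ decreases strictly along nonstationary solutions, and all limit points of solutions are stationary. For $K\le2$ the only stationary law is the uniform one, where $\cF_K=0$. For $K>2$ there is in addition one circle of stationary laws, on which $\cF_K$ takes its minimum $f(K)<0$.

Let $\nu^N_t$ be the empirical measure of the phases. For fixed $T,\eta>0$ and $\lambda$ small enough, uniformly in $K\le\bar K$ and in the starting point,
\begin{equation}\label{eq:finite}
\bP\Big(\sup_{t\le T}W_1(\nu^N_t,\mathsf S_t\nu_0^N)>\eta\Big)\le Ce^{-cN},
\end{equation}
where $W_1$ is the Wasserstein distance and $c,C$ do not depend on $\lambda$. This is the usual coupling estimate. Couple the phases with independent diffusions driven by $m(\mathsf S_t\nu^N_0)$, whose empirical measure concentrates exponentially around $\mathsf S_t\nu_0^N$. The terms $\omega$ and $J-\Pi$ change the drift by at most $(1+\bar K)\lambda$ in $\|\cdot\|_2$, and Gronwall's lemma concludes. The same holds when a bounded deterministic control $-u(t)\sin\theta$ is added to the drifts.

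\emph{Step 1: $K\le2+\eps_2$.} By Dini's theorem, $\cF_K(\mathsf S_t\nu)\to0$ uniformly in $\nu$ and $K\le2$. We have $\cF_K\ge\cF_2\ge0$, and $\cF_2$ is lower semicontinuous and vanishes only at the uniform law. So $m(\mathsf S_t\nu)\to0$ uniformly. We can therefore choose $t_0$, and then $\eps_2>0$, such that
\[
e^{-\kappa t_0}+\int_0^{t_0}e^{-\kappa(t_0-s)}|m(\mathsf S_s\nu)|^2\dd s\le\delta^4/2
\]
for all $\nu$ and all $K\le2+\eps_2$. By \eqref{eq:finite}, condition \eqref{eq:init} holds for every initial law when $\lambda$ is small. Decrease $\eps_2$ so that (ii) holds for all these laws when $|K-K_c|\le2\eps_2$ and $K\le2+\eps_2$. Then decrease $\lambda$ so that $|K_c-2|\le\eps_2/2$. With $\eps_0=\eps_2/2$, this proves all the assertions for $K\le2+\eps_2$.

\emph{Step 2: a trap for $K\in[2+\eps_2,\bar K]$.} Fix $\eta>0$ with $f(K)<-\eta$ on this interval. Let $\Psi=\cF_K\circ\mathsf S_1$, which is continuous, and $\cO=\{\Psi\le-\eta\}$. No stationary law has free energy $-\eta$, so $\Psi\circ\mathsf S_1<-\eta$ on $\cO$. By compactness and \eqref{eq:finite}, starting from $\nu_0^N\in\cO$,
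\[
\bP(\nu_1^N\notin\cO)\le Ce^{-c_3N},
\]
with $c_3$ independent of $\lambda$. Also $|m(\mathsf S_1\nu)|^2\ge2\eta/\bar K$ on $\cO$.

\emph{Step 3: entering the trap.} From each $(\nu,K)$, a compactly supported control with $\int u^2\le c_3$ brings the flow eventually into $\{\Psi<-\eta\}$. If $\mathsf S_t\nu$ approaches the circle, take $u=0$. Otherwise it converges to the uniform law. From that law, a small constant control $u$ applied during a unit time produces a density $(1+2y\cos\theta+O(u^2))/2\pi$ with $y\asymp u$. Its free energy is $(1-K/2)y^2+O(u^3)<0$. By continuity, the same control applied late enough makes the free energy negative from $\nu$. The flow then approaches the circle.

By compactness, finitely many controls and a single integer time $T$ suffice, with a uniform margin. For $\lambda$ small, the controlled particle system lies in $\cO$ at time $T$ with probability at least $\frac12$. By Girsanov's theorem, its law has relative entropy at most $c_3N/4$ with respect to the uncontrolled one. The entropy inequality gives $\bP(\nu^N_T\in\cO)\ge\frac14e^{-c_3N/2}$ from every starting point.

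In the stationary state, entering and leaving $\cO$ between times $0$ and $T$ are equally likely. Hence
\[
\tfrac14e^{-c_3N/2}\,\bP(\nu_0^N\notin\cO)\le CTe^{-c_3N}.
\]
Step 2 and \eqref{eq:finite} now give $\bE r_1^2\ge c$.
\end{proof}

\section{Proofs}\label{sec:proofs}
\subsection{Proof of Proposition~\ref{prop:mix}}\label{sec:pf-mix}
We replace each phase by a random probability measure on $\bbT$. These measures follow Fokker--Planck equations with small noises, and the correlations of the noises reproduce the interaction exactly. The new system is contracting.

\subsubsection{Random product measures}
Let $\gamma=\|Q\|_2\le1$. Fix $\pi(0)\in\cP(\bbT)^N$ and an arbitrary finite time horizon. Since $\left(\begin{smallmatrix}\gamma I&Q\\Q^{T}&\gamma I\end{smallmatrix}\right)$ is nonnegative, there is a Brownian motion $(\tilde X_i,\tilde Y_i)_{i\le N}$, with $\tilde X_i,\tilde Y_i\in\bbR^2$, such that
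\begin{equation}\label{eq:cov}
\langle\tilde X_i,\tilde X_j\rangle_t=\langle\tilde Y_i,\tilde Y_j\rangle_t=\gamma\delta_{ij}\,tI_2,\qquad\langle\tilde X_i,\tilde Y_j\rangle_t=Q_{ij}\,tI_2.
\end{equation}
Using further independent Brownian motions $W_i$ and independent $\vartheta_i(0)\sim\pi_i(0)$, solve
\[
\dd\vartheta_i=\omega_i\dd t+b'(\vartheta_i)\cdot\mathrm d\tilde X_i+\sqrt{2-\gamma}\dd W_i.
\]
Define positive random measures by
\[
\varsigma_{i,t}(f)=\bE\Big[f(\vartheta_{i,t})\exp\Big(\int_0^tb(\vartheta_i)\cdot\mathrm d\tilde Y_i-\frac{\gamma t}2\Big)\,\Big|\,\tilde X,\tilde Y\Big].
\]
We have $|b|=|b'|=1$, and $\tilde X_i$ and $\tilde Y_i$ are independent because $Q_{ii}=0$. It\^o's formula and conditioning give the Zakai equation (see \cite{BC})
\[
\dd\varsigma_i(f)=\varsigma_i(f''+\omega_if')\dd t+\varsigma_i(f'b')\cdot\mathrm d\tilde X_i+\varsigma_i(fb)\cdot\mathrm d\tilde Y_i.
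\]

Let $\pi_i=\varsigma_i/\varsigma_i(1)$ and $u_i=\sum_jQ_{ij}\pi_j(b)$, so that $|u_i|\le M'$. Change the probability by the stochastic exponential of $\sum_j\int\pi_j(b)\cdot\mathrm d\tilde Y_j$. We use the new probability in the rest of this proof. Under it, $X_i=\tilde X_i-\int u_i\dd t$ and $Y_i=\tilde Y_i-\gamma\int\pi_i(b)\dd t$ form a Brownian motion with covariance \eqref{eq:cov}. The probability measures $\pi_i$ satisfy
\begin{equation}\label{eq:lift}
\dd\pi_i=\big(\pi_i''-\omega_i\pi_i'-(u_i\cdot b'\,\pi_i)'\big)\dd t-(b'\pi_i)'\cdot\mathrm dX_i+\big(b-\pi_i(b)\big)\pi_i\cdot\mathrm dY_i.
\end{equation}

Apply It\^o's formula to $\widehat f(\pi)=\prod_i\pi_i(f_i)$, where $f=\otimes_if_i$. For each ordered pair $i\ne j$, the drift $u_i$ and the bracket $\langle X_i,Y_j\rangle$ contribute $Q_{ij}\prod_{l\ne i,j}\pi_l(f_l)$ times
\begin{equation}\label{eq:cancel}
\pi_i(f_i'b')\cdot\Big(\pi_j(b)\pi_j(f_j)+\big[\pi_j(bf_j)-\pi_j(b)\pi_j(f_j)\big]\Big)=\pi_i(f_i'b')\cdot\pi_j(bf_j).
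\end{equation}
Thus \emph{the drift of $\widehat f(\pi)$ is $\widehat{L^Qf}(\pi)$}. This identity is algebraic and does not use positivity.

\subsubsection{Variations}
Fix $1\le n<p$, directions $\eta^1,\dots,\eta^k$ with $k\ge1$, and weights $n_l$ with $\sum n_l\le n$. Normalize each norm on the right of \eqref{eq:norm} to be one. Let $\mathsf H^+\subset\mathsf H\subset\mathsf H^-$ be the zero-mass subspaces of $H^{-n}\subset H^{-n-1}\subset H^{-n-2}$. For $\emptyset\ne I\subset\{1,\dots,k\}$, put $p_I=p/\sum_{l\in I}n_l$.

Introduce commuting symbols $\epsilon_l$ with $\epsilon_l^2=0$, and write $\epsilon^I=\prod_{l\in I}\epsilon_l$. We look for a solution $\pi+\sum_I\epsilon^I\eta^I$ of \eqref{eq:lift} starting from $\pi(0)+\sum_l\epsilon_l\eta^l$. Writing $\mathsf A_i\eta=\eta''-\omega_i\eta'-(u_i\cdot b'\eta)'$, this means
\begin{equation}\label{eq:var}
\dd\eta^I_i=(\mathsf A_i\eta^I_i+\mathsf f^I_i)\dd t-(b'\eta_i^I)'\cdot\mathrm dX_i+\mathsf g_i^I\cdot\mathrm dY_i,
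\end{equation}
with
\begin{align*}
\mathsf f^I_i&=-(Q\eta^I(b))_i\cdot(b'\pi_i)'-\sum_{\emptyset\ne I'\subsetneq I}(Q\eta^{I'}(b))_i\cdot(b'\eta_i^{I\setminus I'})',\\
\mathsf g^I_i&=(b-\pi_i(b))\eta^I_i-\eta^I_i(b)\pi_i-\sum_{\emptyset\ne I'\subsetneq I}\eta_i^{I'}(b)\,\eta_i^{I\setminus I'}.
\end{align*}
All terms have zero mass, and probability measures are bounded in $H^{-1}$. Given the lower-order variations, \eqref{eq:var} is therefore a linear stochastic evolution equation in $\mathsf H^N$ with bounded adapted coefficients. It is coercive when $\gamma$ is small. By the variational theory \cite{KR}, it has a unique solution with paths in $C_t\mathsf H^N\cap L^2_t(\mathsf H^+)^N$.

\subsubsection{Two estimates at one site}
For a path on an interval of length $T$, put
\[
[\eta]=\sup_t\|\eta_t\|_{\mathsf H}+\|\eta\|_{L^2_t\mathsf H^+}.
\]
The term $\omega_i\eta'$ is antisymmetric and $|u_i|\le M'$. Hence
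\begin{equation}\label{eq:energy}
2\langle\eta,\mathsf A_i\eta\rangle_{\mathsf H}\le-\|\eta\|^2_{\mathsf H^+}+C\|\eta\|^2_{\mathsf H},
\end{equation}
and the same holds at every Sobolev index.

First, there is $T=T(M',p)$ such that every zero-mass solution of $\partial_t\bar\eta=\mathsf A_i\bar\eta$ satisfies, pathwise,
\begin{equation}\label{eq:det}
\|\bar\eta_T\|_{\mathsf H}\le\tfrac14\|\bar\eta_0\|_{\mathsf H},\qquad[\bar\eta]\le C\|\bar\eta_0\|_{\mathsf H}.
\end{equation}
Indeed, iterating \eqref{eq:energy} shows that the evolution maps $\mathsf H$ boundedly into $L^2$ in unit time. In the frame rotating at speed $\omega_i$, it is the forward equation of a diffusion on $\bbT$ with drift bounded by $M'$. By the Gaussian lower bound, its unit-time transition densities are at least $c(M')>0$. So the $L^1$ norm of a zero-mass solution decays exponentially, and $L^1$ embeds in $H^{-n-1}$. We fix this $T$. Constants may depend on it from now on.

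Second, suppose that $\dd\phi=(\mathsf A_i\phi+\mathsf f)\dd t+\mathsf G\cdot\mathrm d(X_i,Y_i)$ and $\phi_0=0$. Then for $1\le s\le p$,
\begin{equation}\label{eq:sto}
\bE[\phi]^s\le C\,\bE\Big(\|\mathsf f\|^s_{L^2_t\mathsf H^-}+\gamma^{s/2}\|\mathsf G\|^s_{L^2_t\mathsf H}\Big).
\end{equation}
To see this, use It\^o's formula, \eqref{eq:energy} and Gronwall's lemma to obtain
\[
[\phi]^2\le C\Big(\|\mathsf f\|^2_{L^2_t\mathsf H^-}+\gamma\|\mathsf G\|^2_{L^2_t\mathsf H}+\sup_t|\mathsf M_t|\Big).
\]
Here $\mathsf M$ is a local martingale with $\langle\mathsf M\rangle_T\le C\gamma[\phi]^2\|\mathsf G\|^2_{L^2_t\mathsf H}$. The Burkholder--Davis--Gundy inequality with exponent $s/2$ and Young's inequality give \eqref{eq:sto}.

\subsubsection{Contraction}
Write $[\cdot]_\nu$ for the path norm on $[\nu T,(\nu+1)T]$, $\nu\in\mathbb N$, and set
\[
y^I_\nu=\Big(\frac1N\sum_i\bE\|\eta^I_i(\nu T)\|_{\mathsf H}^{p_I}\Big)^{1/p_I},\qquad
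\Upsilon^I_\nu=\Big(\frac1N\sum_i\bE[\eta_i^I]_\nu^{p_I}\Big)^{1/p_I}.
\]
On this interval, split $\eta_i^I=\bar\eta_i+\phi_i$, where $\bar\eta_i$ solves $\partial_t\bar\eta_i=\mathsf A_i\bar\eta_i$ from $\eta^I_i(\nu T)$.

By the Marcinkiewicz--Zygmund theorem, $Q$ has the same $\ell^s$ operator norm on Hilbert-valued vectors as on scalar ones. We apply this to the $L^2_t$-valued vectors $\eta^{I'}(b)$. In each product we put one factor in $L^2_t$ and the other in $L_t^\infty$, and use H\"older's inequality with $1/p_I=1/p_{I'}+1/p_{I\setminus I'}$. Then \eqref{eq:sto} gives
\[
\Big(\frac1N\sum_i\bE[\phi_i]_\nu^{p_I}\Big)^{1/p_I}\le C\big(\|Q\|_*+\sqrt\gamma\big)\Upsilon_\nu^I+C\Sigma^I_\nu,\qquad
\Sigma_\nu^I:=\sum_{\emptyset\ne I'\subsetneq I}\Upsilon_\nu^{I'}\Upsilon_\nu^{I\setminus I'}.
\]
The estimate is first applied up to stopping times that make all terms finite. By \eqref{eq:RT}, the coefficient of $\Upsilon^I_\nu$ is as small as we wish when $\gamma_0$ is small. With \eqref{eq:det}, we obtain
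\[
\Upsilon^I_\nu\le C(y^I_\nu+\Sigma^I_\nu),\qquad y^I_{\nu+1}\le\tfrac12y^I_\nu+C\Sigma^I_\nu.
\]
If $|I|=1$, then $\Sigma^I=0$ and $y_0^I=1$. If $|I|>1$, then $y_0^I=0$, and $\Sigma_\nu^I\le C4^{-\nu}$ by induction on $|I|$. In both cases,
\begin{equation}\label{eq:decay}
\Upsilon^I_\nu\le C2^{-\nu}.
\end{equation}

\subsubsection{Conclusion}
The computation \eqref{eq:cancel} applies to $\pi^\epsilon=\pi+\sum_I\epsilon^I\eta^I$. Its local martingales are martingales, by \eqref{eq:decay} and H\"older's inequality, because $\sum_{I}1/p_I\le1$ for every disjoint family of sets $I$. So each coefficient of $\bE\bigotimes_i\pi^\epsilon_i(t)$ is a distribution on $\bbT^N$ that solves the forward equation of $L^Q$, and it is locally bounded in a negative Sobolev space. Testing against $P_{t-s}F$ gives $\widehat{P_tF}(\pi^\epsilon(0))=\bE\widehat F(\pi^\epsilon(t))$. The coefficient of $\epsilon_1\cdots\epsilon_k$ reads
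\[
\mathrm d^k\widehat{P_tF}(\pi(0))[\eta^1,\dots,\eta^k]=\sum_{\mathcal I}\bE\,\mathrm d^{|\mathcal I|}\widehat F(\pi(t))\big[\eta^I(t),\ I\in\mathcal I\big],
\]
where $\mathcal I$ runs over the partitions of $\{1,\dots,k\}$. Give $\eta^I$ the weight $\sum_{l\in I}n_l$. By \eqref{eq:norm}, H\"older's inequality and \eqref{eq:decay}, the right side is at most $C2^{-t/T}\|F\|_{(n)}$.

It remains to treat $k=0$. Integrating the case $k=1$ along the segment from $(\delta_{\theta_i})_i$ to $(\delta_{\theta_i'})_i$ gives the same bound for $|P_tF(\theta)-P_tF(\theta')|$. Integrating $\theta'$ against $\rho$ ends the proof.\qed

\subsection{Proof of Lemma~\ref{lem:op}}\label{sec:pf-op}
We have $\widehat{D_vF}(\pi)=\mathrm d\widehat F(\pi)[\mathsf T\pi]$, where $(\mathsf T\pi)_j=-\frac K{2\ii}v_j(e^{-\ii\theta}\pi_j)'$. The map $\mathsf T$ is linear and loses one derivative. Differentiate this identity in $\pi$. Give $\mathsf T\pi$ the weight one and $\mathsf T\eta^l$ the weight of $\eta^l$. This proves \eqref{eq:D}, the case of $\bar D_v$ being identical.

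For \eqref{eq:DL} we may take $Q'=0$, by linearity. Let $(X,Y)$ be a centered Gaussian vector with covariance \eqref{eq:cov} at $t=1$. By \eqref{eq:cancel}, the polynomial associated with $(L^Q-L^0)F$ is
\begin{multline*}
\mathrm d\widehat F(\pi)\big[\big(-(Q\pi(b))_i\cdot(b'\pi_i)'\big)_i\big]\\
+\bE\,\mathrm d^2\widehat F(\pi)\big[\big(-X_i\cdot(b'\pi_i)'\big)_i,\ \big(Y_j\cdot(b-\pi_j(b))\pi_j\big)_j\big].
\end{multline*}
Differentiate in $\pi$ by Leibniz's rule. Give each of the displayed arguments the weight one, plus the weights of the directions that fall on it. The total weight is at most $n+2$, and at most one derivative is lost. By H\"older's inequality the first term gains a factor $\|Q\|_*$. The second gains $\bE\|X\|_p\|Y\|_p\le C\|Q\|_2$. This proves \eqref{eq:DL}.

Finally, differentiate $F(\theta)=\widehat F((\delta_{\theta_j})_j)$. Since $\delta'\in H^{-2}$ and $\delta''\in H^{-3}$,
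\[
|\nabla F\cdot v|\le C\|F\|_{(n)}\|v\|_{p/n},\qquad|\nabla^2F[v,v']|\le C\|F\|_{(p/2+1)}\|v\|_2\|v'\|_p.
\]
The case $n=p/2$ is the first bound in \eqref{eq:grad}. The case $n=p-1$ gives $\|N\nabla F'\|_p\le C\|F'\|_{(p-1)}$ by duality. Taking $v'=N\nabla F'$, and then exchanging $F$ and $F'$, gives the second bound.\qed

\subsection{Proof of Proposition~\ref{prop:mode}}\label{sec:pf-mode}
We only use the first bound in \eqref{eq:hnorm}, so all constants here are structural.

\subsubsection{Comparison with independent oscillators}
Let primes refer to a second matrix $Q'$ to which Proposition~\ref{prop:mix} applies, and let $\Delta=L^Q-L^{Q'}$. From $(\zeta-L^Q)G'_\zeta F=F-\rho'(F)-\Delta G'_\zeta F$ we get
\begin{equation}\label{eq:res}
\rho(F)-\rho'(F)=\rho(\Delta G_0'F),\qquad G_\zeta F-G'_\zeta F=G_\zeta\Delta G'_\zeta F-\rho(\Delta G_0'G_\zeta'F).
\end{equation}
By \eqref{eq:DL} and \eqref{eq:RT}, replacing $Q$ by $0$ changes $\rho$ and $G_\zeta$ by $o_\lambda(1)$, with a loss of two units in the index of the norm. The same identities, applied to two values of $K$, show that $\rho$ and $G_\zeta$ have $K$-derivatives of size $o_\lambda(1)$. These derivatives are Lipschitz in $K$, with a total loss of four units.

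For $Q=0$, $\rho$ is uniform and $\rho(D_vP_th)=\frac K2e^{-t}J_0(e^{\ii\omega t}v)$. Put
\[
\varphi(\zeta)=\int\frac{\mu(\mathrm d\omega)}{\zeta+1-\ii\omega}=\int_0^\infty e^{-(\zeta+1)t}\hat\mu(t)\dd t.
\]
By (H3), uniformly for $\Re\zeta\ge-c_0/2$,
\begin{equation}\label{eq:chi}
\chi(\zeta)=\tfrac K2\varphi(\zeta)J_0+o_\lambda(1),\qquad\partial_K\chi(\zeta)=\tfrac12\varphi(\zeta)J_0+o_\lambda(1).
\end{equation}

\subsubsection{Location of the pole}
The rows and columns of $NJ_0$ are bounded in $\|\cdot\|_q$. Young's inequality for kernels gives $\|J_0v\|_{s'}\le M\|v\|_s$ whenever $1/s-1/s'\le1-1/q$. So a fixed power of $J_0$ maps $\|\cdot\|_2$ boundedly into $\|\cdot\|_\infty$. Expanding the resolvent up to this power, for $y$ in a bounded set,
\begin{equation}\label{eq:young}
\|(I-yJ_0)^{-1}\|_\infty\le C\big(1+\|(I-yJ_0)^{-1}\|_2\big).
\end{equation}

For the uniform law on $[-y,y]$ and $\zeta+1=x+\ii x'$ with $x>0$,
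\[
\Im\varphi(\zeta)=\frac1{4y}\log\frac{x^2+(y-x')^2}{x^2+(y+x')^2},\qquad\varphi(x-1)=\frac1y\arctan\frac yx.
\]
We average over $y$, the case $y=0$ being understood as a limit. On $\{\Re\zeta>-1\}$, $\varphi$ is then real only on the real axis, where it is positive with negative derivative. Also $\varphi\to0$ at infinity in $\{\Re\zeta\ge-\frac12\}$, and $\frac{K_\mu}2\varphi(0)=1$.

The spectrum of $J_0$ lies in $[-M,1-1/M]\cup\{1\}$. Consider the equation $\frac K2\varphi(\zeta)y=1$ with $y$ in this set. For $K=K_\mu$ and $c_1$ small, its only solution with $\Re\zeta\ge-c_1$ is $(\zeta,y)=(0,1)$. For $K\le K_\mu-\eps_1$ it has no solution with $\Re\zeta\ge-c_2$, if $c_2=c_2(\eps_1)$ is small. By compactness, \eqref{eq:chi} and \eqref{eq:young}, we obtain (a) and the bound on the inverse in (b), for $\eps_1$ and then $\lambda_0$ small.

Let $|\zeta|\le c_1$, with $c_1$ small. By \eqref{eq:chi} and \eqref{eq:young}, the Riesz projection $\mathsf P$ of $\chi(\zeta)$ on a fixed small circle around $1$ is $\Pi+o_\lambda(1)$. So it has rank one. The corresponding eigenvalue $\Lambda(\zeta,K)$ is holomorphic in $\zeta$, with
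\[
\Lambda=\tfrac K2\varphi+o_\lambda(1),\qquad\partial_K\Lambda=\tfrac12\varphi+o_\lambda(1).
\]
By Rouch\'e's theorem, $\Lambda=1$ has exactly one root $z$, which is simple, and $z=O(|K-K_\mu|)+o_\lambda(1)$. The residue of $(I-\chi)^{-1}$ there is $-\mathsf P/\partial_\zeta\Lambda$. Write it as $v\,\psi(\cdot)$ with $\langle v\rangle=1$. Then $\psi(v)=-1/\partial_\zeta\Lambda$ and $\psi(\chi'(z)v)=\psi(v)\,\partial_\zeta\Lambda=-1$.

Set $\beta_\mu=K_\mu/2$ and $n_\mu=-\beta_\mu\varphi'(0)>0$. Up to errors $O(\eps_1)+o_\lambda(1)$,
\begin{equation}\label{eq:approx}
z=0,\qquad v=\one,\qquad\psi=\langle\cdot\rangle/n_\mu,\qquad z'=\varphi(0)/(2n_\mu).
\end{equation}
With the implicit function theorem, this proves (b) and (c).

\subsubsection{The cubic coefficient}
By the Hahn--Banach theorem, $\|\psi'(h)\|_{(8)}\le C\|\psi'\|$ for every $\psi'\in E^*$. The expression for $g$ loses three units through \eqref{eq:D}, and a use of \eqref{eq:res} loses two more. So $g$ is bounded and Lipschitz in $K$. Up to $O(\eps_1)+o_\lambda(1)$, it may be computed with $Q=0$, $K=K_\mu$ and the values \eqref{eq:approx}. In that case
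\[
U=\frac1{n_\mu}\Big\langle\frac{e^{\ii\theta}}{1-\ii\omega}\Big\rangle,\qquad U_0=0,\qquad U_2=-\frac{\beta_\mu}{n_\mu}\Big\langle\frac{e^{2\ii\theta}}{(1-\ii\omega)(4-2\ii\omega)}\Big\rangle.
\]
This gives $g=\beta_\mu^3n_\mu^{-1}\langle\mathsf w(\omega)\rangle$, where
\[
\mathsf w(\omega)=\frac1{(1-\ii\omega)^2(2-\ii\omega)}=\int_0^\infty(t-1+e^{-t})e^{-t}e^{\ii\omega t}\dd t.
\]
By (H3) with $v=\one$, $\langle\mathsf w(\omega)\rangle=\int\mathsf w\dd\mu+O(\lambda)$. We recover Sakaguchi's coefficient \cite{Sa}, since
\[
\Re\mathsf w=\frac{2(1-2\omega^2)}{(1+\omega^2)^2(4+\omega^2)}=2\Big(\frac1{(1+\omega^2)^2}-\frac1{1+\omega^2}+\frac1{4+\omega^2}\Big).
\]
This even function has integral zero over $\bbR$. On $[0,\infty)$ it changes sign once, from positive to negative. Its average over every interval $[-y,y]$ is therefore positive, and so is $\int\Re\mathsf w\dd\mu$. This proves (d) for $\eps_1$ and $\lambda_0$ small.\qed

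\subsection{Proof of Proposition~\ref{prop:nf}}\label{sec:pf-nf}
\subsubsection{A closed equation for the field}
Let $\|F\|_{(p/2)}\le1$. By Proposition~\ref{prop:mix} and \eqref{eq:grad}, $\xi_t(F)$ is the terminal value of a martingale with bracket at most $C/N$. So $|\xi(F)|$ is a noise, uniformly in $F$. From \eqref{eq:duh}, \eqref{eq:D} and the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:first}
|F_t^\circ|\le Cw_t+|\xi_t(F)|.
\end{equation}

Now let $\|F\|_{(p/2+1)}\le C$. In \eqref{eq:duh}, expand $h_s$ in the basis $(u_a)$. The functions $D_{u_a}P_{t-s}F$ and $\bar D_{u_a}P_{t-s}F$ have $\|\cdot\|_{(p/2)}$-norm at most $Ce^{-c_0(t-s)}$, and we apply \eqref{eq:first} to them. Since $e^{-c_0t}+\int_0^te^{-c_0(t-s)}x_sw_s\dd s\le Cw_t^2$,
\begin{equation}\label{eq:second}
F_t^\circ=\int_0^t\rho\big((D_{h_s}+\bar D_{h_s})P_{t-s}F\big)\dd s+O(e_t).
\end{equation}
If $F$ has a charge other than $\pm1$, the integral vanishes and $F_t^\circ=O(e_t)$. Taking for $F$ the coordinates of $h$ in the basis $(u_a)$ gives
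\[
h=\mathsf k*h+f,\qquad f_t=O(e_t).
\]

\subsubsection{Reduction to the critical mode}
The solution is $h=f+\mathsf r*f$, where $\mathsf r$ has Laplace transform $(I-\chi)^{-1}\chi$. In case (b), the function
\[
(I-\chi(\zeta))^{-1}\chi(\zeta)-\frac{v\,\psi(\cdot)}{\zeta-z}
\]
is holomorphic on $\{\Re\zeta>-c_1\}$. Outside the disc $\{|\zeta|\le c_1/2\}$ it is bounded by $C(\|\chi(\zeta)\|+|\zeta|^{-1})$. Inside, it is bounded by the maximum principle. Since $\|\mathsf k(t)\|\le Ce^{-c_0t}$, Plancherel's theorem bounds its Hardy $H^2$ norm. By the Paley--Wiener theorem,
\[
\mathsf r(t)=e^{zt}v\,\psi(\cdot)+\mathsf r_1(t),\qquad\int_0^\infty e^{4\kappa t}\|\mathsf r_1(t)\|^2\dd t\le C.
\]
As $w_s^2\le e^{\kappa(t-s)}w_t^2$, we have $\mathsf r_1*f=O(e)$. In case (a) there is no pole, and the same argument gives $h=O(e)$, as claimed. In case (b),
\[
h_t=v\,\mathsf a_t+O(e_t),\qquad\mathsf a_t:=\int_0^te^{z(t-s)}\psi(f_s)\dd s.
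\]

Extend $\mathsf a$ and $f$ by zero to negative times. For $u\ge0$,
\[
|\mathsf a_{t-u}-e^{-zu}\mathsf a_t|\le Ce^{|z|u}\int_{t-u}^t\|f_s\|_\infty\dd s.
\]
Insert this in \eqref{eq:second} and use $\kappa+|z|<c_0$. For $F$ of charge $1$ we obtain $F_t=\rho(D_vG_zF)\mathsf a_t+O(e_t)$. For $F=U$ the coefficient is $\psi(\rho(D_vG_z^2h))=-\psi(\chi'(z)v)=1$. So $U_t=\mathsf a_t+O(e_t)$ and $h_t=vU_t+O(e_t)$. Charge $-1$ is treated in the same way. Altogether, if $\|F\|_{(p/2+1)}\le C$,
\begin{equation}\label{eq:rule}
F^\circ=O(e)+\begin{cases}\rho(D_vG_zF)\,U&\text{for charge }1,\\\rho(\bar D_vG_{\bar z}F)\,\bar U&\text{for charge }-1,\\0&\text{for any other charge.}\end{cases}
\end{equation}
Here and below, functions are evaluated at $\theta_t$.

\subsubsection{Correctors}
We have $\|U\|_{(p-1)}\le C$ and $p-3\ge p/2+1$. So \eqref{eq:rule} applies to $U,U_0,U_2$ and to their images under $D_u$ and $\bar D_u$ for bounded $u\in E$. The functions $U_0$ and $U_2$ are centered, with charges $0$ and $2$. Hence they are $O(e)$, and
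\[
V=U(1+O(e)),\qquad|V|\le C|U|,\qquad|U|\le|V|+Ce.
\]
With \eqref{eq:first}, this gives \eqref{eq:slave}. The bound on $\nabla V$ and \eqref{eq:gradV} follow from the product rule, \eqref{eq:grad} and $D_vU=\psi(v)+O(e)$.

It remains to prove \eqref{eq:nf}. We have $L^QU=zU-\psi(h)$, and $\rho(D_uU)=\psi(\chi(z)u)=\psi(u)$ for $u\in E$. By \eqref{eq:gen},
\[
\cL U=zU+\big[(D_uU)^\circ+\bar D_uU\big]_{u=h}=zU+U\,(D_vU)^\circ+\bar U\,\bar D_vU+O(e^2).
\]
In the last step we used $h-vU=O(e)$, and that $(D_{u_a}U)^\circ$ and $\bar D_{u_a}U$ are $O(e)$. In the same way, \eqref{eq:rule} gives, up to errors $O(e|U|+e^2)$,
\begin{align*}
\cL U_0&=-(D_vU)^\circ+\rho\big(\bar D_vG_{\bar z}D_vU_0+D_vG_z\bar D_vU_0\big)|U|^2,\\
\cL U_2&=(z-\bar z)U_2-\bar D_vU+\rho\big(D_vG_zD_vU_2\big)U^2.
\end{align*}
Now apply $\cL(FF')=F\cL F'+F'\cL F+2\nabla F\cdot\nabla F'$ to $UU_0$ and $\bar UU_2$. The gradient terms are $O(1/N)=O(e^2)$. The terms $U(D_vU)^\circ$ and $\bar U\bar D_vU$ cancel those in $\cL U$. What is left is
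\[
\cL V=zV-g|U|^2U+O(|U|^2e+e^2)=zV-g|V|^2V+O(|V|^4+e^2).
\]
This proves Proposition~\ref{prop:nf}.\qed

\end{document}
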